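\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Sk}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fix}{{\rm Fix}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}

\begin{document}

\title{\textbf{Essential surfaces and finite generation of Kauffman bracket skein modules}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Kauffman bracket skein module of a closed $3$-manifold is finitely generated over $\Z[q^{\pm\frac12}]$ if some trivalent Heegaard spine has no essential meridional surface. The proof rests on a criterion which lifts finiteness from character varieties to skein modules. As applications, we verify a conjecture of Detcherry, Kalfagianni and Sikora for generic surgeries on a suitable link in any closed $3$-manifold, and Detcherry's finiteness conjecture for all Montesinos knots with three tangles.
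\end{abstract}

\tableofcontents

\section{Introduction}

Let $R=\Z[q^{\pm\frac12}]$. The {\it Kauffman bracket skein module} $\Sk(M)$ of an oriented $3$-manifold $M$ is the $R$-module generated by isotopy classes of framed links in $M$, subject to the skein relations
$$\bl_\times=q^{\frac12}\bl_0+q^{-\frac12}\bl_\infty, \qquad \bl\sqcup\bigcirc=-(q+q^{-1})\bl.$$
For an oriented surface $\Sigma$, stacking makes $\Sk(\Sigma):=\Sk(\Sigma\times[0,1])$ into an algebra, which acts on $\Sk(M)$ when $\Sigma\subseteq\partial M$. For a root of unity $\zeta$, put $\Sk_\zeta(M)=\Sk(M)\otimes_R\Z[\zeta]$, where $q^{\frac12}\mapsto\zeta$. Then $\Sk_{-1}(M)$ is a commutative ring, and by \cite{Bu97,PS00}, sending a knot to minus its trace gives an isomorphism
\begin{align}
(\Sk_{-1}(M)\otimes\C)/{\rm nilradical}\cong\C[\mathcal{X}(M)], \label{eq:classical}
\end{align}
where $\mathcal{X}(M)$ is the ${\rm SL}(2,\C)$-character variety.

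Over the field $\Q(q^{\frac12})$, the skein module of every closed $3$-manifold is finite-dimensional \cite{GJS23,BD25,JR25}. Over $R$, finiteness is expected to depend on the topology. Detcherry, Kalfagianni and Sikora \cite{DKS25,DKS24} proposed

\begin{conj}\label{conj:DKS}
For a closed $3$-manifold $M$, the $R$-module $\Sk(M)$ is finitely generated if and only if $M$ is irreducible and non-Haken.
\end{conj}

They verified it for Seifert manifolds, and proved finite generation for the non-Haken surgeries on the figure-eight knot and on the $(2,2n+1)$-torus knots. Their method, which goes back to \cite{De21}, requires explicit relations whose extreme coefficients are units. As far as we know, all manifolds for which finite generation has been established have Heegaard genus at most $2$.

There is a parallel problem for a link $L\subset S^3$ with exterior $E_L$ and meridians $t_1,\ldots,t_n$. Detcherry \cite{De21} conjectured that over $\Q(q^{\frac12})$, the skein module of $E_L$ is finitely generated over the polynomial ring in $t_1,\ldots,t_n$. This is true for $2$-bridge links \cite{Le06,LT14}, but Chen \cite{Ch25} showed that it is false for the $(3,3,3,3)$-pretzel link, whose character variety has a component of excessive dimension.

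At $q^{\frac12}=-1$, Culler--Shalen theory \cite{CS83} accounts for every such failure by an essential surface. In this paper we prove a result of this kind for the skein module itself.

Let $M$ be a closed $3$-manifold. By a {\it spine} of $M$ we mean a connected graph $\Gamma\subset M$, with vertices of valence at least $3$, whose exterior is a handlebody. An essential surface in this handlebody is {\it meridional} if its boundary consists of meridians of edges of $\Gamma$.

\begin{thm}\label{thm:main}
Suppose $M$ has a trivalent spine $\Gamma$ with no essential meridional surface. Then $\Sk(M)$ is finitely generated over $R$. More generally, for any link $L\subseteq\Gamma$, the module $\Sk(E_L)$ is finitely generated over $R[t_1,\ldots,t_n]$.

If $\Gamma$ is not assumed to be trivalent, the same holds after tensoring with $\Q$.
\end{thm}

The main ingredient is the following criterion, which involves no computation in the skein module.

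\begin{thm}\label{thm:criterion}
Let $M\subset S^3$ be a compact $3$-manifold, and let $\Sigma\subseteq\partial M$ be a compact subsurface such that $\Sk(M)$ is finitely generated over $\Sk(\Sigma)$. Let $P\subseteq\Sigma$ be the exterior of a multicurve. The following are equivalent:
\begin{enumerate}
  \item[\rm(a)] $\C[\mathcal{X}(M)]$ is a finitely generated module over the subalgebra generated by the traces of loops in $P$;
  \item[\rm(b)] $\Sk(M)[1/D]$ is finitely generated over $\Sk(P)[1/D]$ for some integer $D\ge1$;
  \item[\rm(c)] $\Sk(M)\otimes\Q$ is finitely generated over $\Sk(P)\otimes\Q$.
\end{enumerate}
\end{thm}

We give two applications. Say that a statement holds for {\it generic} integers $n_1,\ldots,n_k$ if it holds whenever each $n_j$ avoids a finite set depending on $n_1,\ldots,n_{j-1}$.

\begin{thm}\label{thm:generic}
Let $L$ be a link, possibly empty, in a closed $3$-manifold $M$. There is a framed link $J_1\cup\cdots\cup J_k\subset E_L$ with the following property. For generic $n_1,\ldots,n_k$, let $(M',L')$ result from $(M,L)$ by $(1/n_j)$-surgeries on the $J_j$. Then $M'$ is irreducible and non-Haken, $\Sk(M')$ is finitely generated over $R$, and $\Sk(E_{L'})$ is finitely generated over $R[t_1,\ldots,t_n]$. If $M=S^3$, one can arrange that $M'=S^3$.
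\end{thm}

Thus Conjecture \ref{conj:DKS} holds for all these $M'$. Their Heegaard genera are unbounded, since surgeries with even $n_j$ preserve $H_1(M;\Z/2)$.

\begin{thm}\label{thm:Montesinos}
Let $L$ be the Montesinos link with three rational tangles of slopes $r_1,r_2,r_3\in\Q$. Suppose $r_1+r_2+r_3\ne0$, as is always the case for a knot.
\begin{enumerate}
  \item[\rm(a)] $\Sk(E_L)$ is finitely generated over $R[t_1,\ldots,t_n]$.
  \item[\rm(b)] If $L$ is a knot, then $\Sk(M)\otimes\Q$ is finitely generated over $\Q[q^{\pm\frac12}]$ for every irreducible non-Haken manifold $M$ obtained by surgery on $L$.
\end{enumerate}
\end{thm}

By \cite{Ch25}, ``three'' cannot be replaced by ``four'' in (a). For every closed manifold covered by these theorems, \cite[Theorem 1.1]{DKS25} applies. In particular, if the character scheme is reduced, then the dimension of the skein module over $\Q(q^{\frac12})$ is the number of characters.

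We do not settle Conjecture \ref{conj:DKS}. Its ``only if'' part is not addressed. Its ``if'' part would follow if every irreducible non-Haken manifold had a spine as in Theorem \ref{thm:main}. We do not know whether this is so; it would imply Lopez's conjecture \cite{Lo93} that such a manifold contains a small knot.

The difficulty in Theorem \ref{thm:criterion} is that finiteness at one value of $q$ says nothing about other values, as the module $R[1/(1+q^{\frac12})]$ shows. We proceed in three steps. First, the Chebyshev map of Bonahon and Wong \cite{BW16} carries finiteness from $-1$ to every root of unity; related arguments appear in \cite{AF17,Wa23}. Second, the leading term formula of Abdiel and Frohman \cite{AF17}, used as in the Gr\"obner basis proof of generic freeness, shows that the leading coefficients of relations form only finitely many ideals of $R$. Third, each maximal ideal of $R$ contains infinitely many cyclotomic polynomials, and this lets us detect a bad leading coefficient at a suitable root of unity. For Theorem \ref{thm:generic}, the idea of applying Hatcher's theorem along a path of pants decompositions comes from Agol \cite{Ag03}; see also \cite{Li12,Wo19}.

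\medskip

{\bf Notations and conventions}.

All $3$-manifolds are compact, connected and oriented. A properly embedded surface is {\it essential} if it is two-sided and incompressible, and no component is a sphere or boundary-parallel.

A {\it multicurve} is a disjoint union of simple closed curves on a surface, none bounding a disk, up to isotopy. The multicurves form an $R$-basis of $\Sk(\Sigma)$ \cite{Pr99}. In particular, the skein module of a handlebody is free over $R$.

Let $i(\cdot,\cdot)$ denote geometric intersection number, and $\tau_\gamma$ the Dehn twist along $\gamma$. Let $\Phi_m\in R$ denote the $m$-th cyclotomic polynomial in $q^{\frac12}$, and $T_N$ the polynomial with $T_N(x+x^{-1})=x^N+x^{-N}$.

\section{Preparation}

\subsection{Leading terms}\label{sec:leading}

Let $\Sigma$ be a compact oriented surface, each component of which has nonempty boundary and negative Euler characteristic. Fix an ideal triangulation of its interior, and identify a multicurve with the vector of its intersection numbers with the edges. The multicurves then form a finitely generated additive monoid $\Lambda$, consisting of the lattice points in a rational polyhedral cone.

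\begin{lem}[{\cite[Section 3]{AF17}}]\label{lem:AF}
{\rm(a)} For $\ba,\bb\in\Lambda$, the coefficient of $\ba+\bb$ in the product $\ba\bb\in\Sk(\Sigma)$ is a power of $q^{\frac12}$. Every other multicurve occurring in $\ba\bb$ is coordinatewise at most $\ba+\bb$.

{\rm(b)} There are simple closed curves $\gamma_1,\ldots,\gamma_m$ such that the monomials $\gamma_1^{k_1}\cdots\gamma_m^{k_m}$ span $\Sk(\Sigma)$ over $R$.
\end{lem}

Fix a multicurve $\bc$, and put $|\ba|=i(\ba,\bc)$. Smoothing crossings creates no new intersections with $\bc$, so
\begin{align}
|\mathbf{d}|\le|\ba|+|\bb| \qquad \text{for each multicurve $\mathbf{d}$ occurring in $\ba\bb$}. \label{eq:subadditive}
\end{align}
It is well known that $|\cdot|$ is a piecewise linear function of the coordinates, with finitely many rational cones of linearity; see \cite{FG07}. By Gordan's lemma,
$$\Lambda=\Lambda_1\cup\cdots\cup\Lambda_h,$$
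where each $\Lambda_j$ is a finitely generated submonoid on which $|\cdot|$ is additive.

\subsection{Roots of unity}

Let $\zeta$ be a root of unity, and let $N$ be the order of $\zeta^4$. Put $\epsilon=\zeta^{N^2}$ and $\eta=\zeta^{2N}$, so that $\epsilon^4=1$ and $\eta=\pm1$. For a framed link $\bk$, let $T_N(\bk)$ be obtained by threading $T_N$ along each component. We use two facts from \cite{BW16,Le15}, valid in the skein module at $\zeta$.
\begin{enumerate}
  \item[(C1)] Changing a crossing between a threaded component and another strand multiplies the skein by $\eta$.
  \item[(C2)] The skeins $T_N(\bk)$ satisfy the skein relations with $q^{\frac12}=\epsilon$.
\end{enumerate}
These are proved over $\C$. Each instance is an identity in a union of handlebodies, whose skein module is free, so they also hold over $\Z[\zeta]$. By (C1), $T_N(\delta)^2$ is central in $\Sk_\zeta(\Sigma)$ for each simple closed curve $\delta\subset\Sigma$.

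\begin{lem}\label{lem:transfer}
Let $M\subset S^3$ and $\Sigma\subseteq\partial M$, and let $\delta_0,\ldots,\delta_k\subset\Sigma$ be simple closed curves. Suppose $f\in\Z[1/D][x_0,\ldots,x_k]$ is monic in $x_0$, and $f(\delta_0^2,\ldots,\delta_k^2)=0$ in $\Sk_{-1}(M)[1/D]$. Then there is a polynomial $f_\zeta$ over $\Z[\zeta,1/D]$, monic in $x_0$, such that $f_\zeta(T_N(\delta_0)^2,\ldots,T_N(\delta_k)^2)$ annihilates $\Sk_\zeta(M)[1/D]$.
\end{lem}

\begin{proof}
Let $\langle\bk\rangle_\epsilon$ be the Kauffman bracket of $\bk\subset S^3$ at $\epsilon$, with $\langle\emptyset\rangle_\epsilon=1$. The Jones polynomial of a $p$-component link takes the value $(-2)^{p-1}$ at $1$. Hence $\langle\bk\rangle_\epsilon$ is $\pm2^p$ times a power of $\epsilon$, and $u(\bk):=\langle\bk\rangle_{-1}/\langle\bk\rangle_\epsilon$ is a unit of $\Z[\zeta]$.

In a skein triple, two links have $p$ components and the third has $p+1$. Each of the triples
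$$\big(\langle\bk_\times\rangle_{-1},\ \langle\bk_0\rangle_{-1},\ \langle\bk_\infty\rangle_{-1}\big), \qquad
\big(\langle\bk_\times\rangle_\epsilon,\ -\epsilon\langle\bk_0\rangle_\epsilon,\ -\epsilon^{-1}\langle\bk_\infty\rangle_\epsilon\big)$$
has sum zero, and their absolute values are $2^p,2^p,2^{p+1}$, arranged in the same order. So the two triples are proportional. It follows that $\bk\mapsto u(\bk)\bk$ carries the crossing relation at $-1$ to a multiple of that at $\epsilon$. The same is clear for the relation involving the trivial knot.

For disjoint links $\bk,\bl\subset M$, put
$$\bk\star\bl=u(\bk)\,\eta^{{\rm lk}(\bk,\bl)}\,T_N(\bk)\cup\bl\in\Sk_\zeta(M),$$
where ${\rm lk}$ is the linking number modulo $2$ in $S^3$. By (C1), this depends only on the separate isotopy classes of $\bk$ and $\bl$. Smoothing a crossing does not change ${\rm lk}$. So by (C2) and the above paragraph, $\star$ defines a bilinear map $\Sk_{-1}(M)\times\Sk_\zeta(M)\to\Sk_\zeta(M)$.

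If $\bk=\delta_0^{2a_0}\cdots\delta_k^{2a_k}$, stacked in a collar of $\Sigma$, then ${\rm lk}(\bk,\bl)=0$ for any $\bl$ outside the collar, and
$$\bk\star\bl=u(\bk)\,T_N(\delta_0)^{2a_0}\cdots T_N(\delta_k)^{2a_k}\cdot\bl.$$
Thus $f_\zeta$ can be obtained by multiplying the coefficients of $f$ by units.
\end{proof}

\subsection{Actions on trees}

All actions are simplicial and without inversions. An element or a subgroup is {\it elliptic} if it fixes a vertex. We use the following standard facts.
\begin{enumerate}
  \item[(T1)] If $a,b$ are elliptic, then the translation length of $ab$ is twice the distance between $\Fix(a)$ and $\Fix(b)$. If this is nonzero, then the axis of $ab$ contains the shortest segment from $\Fix(b)$ to $\Fix(a)$, is translated in this direction, and meets each of the two fixed sets in a single point. Finitely many pairwise intersecting subtrees have a common vertex. A finitely generated group of elliptic elements is elliptic. See \cite[Chapter I, \S6]{Se80}.
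  \item[(T2)] If $K$ is a field with a discrete valuation $v$, then ${\rm SL}(2,K)$ acts on a tree, and $a$ has translation length $2\max\{0,-v({\rm tr}\,a)\}$. See \cite[Chapter II]{Se80}.
  \item[(T3)] Let $X$ be an irreducible $3$-manifold, and let $\pi_1(X)$ act on a tree. Let $Q\subseteq\partial X$ be a compact subsurface whose components have elliptic fundamental groups. Then there is an essential surface $F$, possibly empty and disjoint from $Q$, such that the components of $X\setminus F$ have elliptic fundamental groups. See \cite[Proposition 2.3.1]{CS83}.
\end{enumerate}

\section{Lifting finiteness}\label{sec:lifting}

Let $M,\Sigma,P$ be as in Theorem \ref{thm:criterion}, with $P$ the exterior of $\bc$. Removing disks from the interior of $P$ does not change the operators on $\Sk(M)$ coming from $\Sk(\Sigma)$ or from $\Sk(P)$. So we may assume that $\Sigma$ is as in Section \ref{sec:leading}. Let $\gamma_1,\ldots,\gamma_m$ be given by Lemma \ref{lem:AF} (b).

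Fix $D\ge1$, and put $R_D=R[1/D]$, $\M=\Sk(M)[1/D]$.

\begin{prop}\label{prop:core}
Suppose $\gamma_1,\ldots,\gamma_m\in\Sk_{-1}(M)[1/D]$ are integral over the image of $\Sk_{-1}(P)[1/D]$. Then there is a finitely generated $\Sk(P)[1/D]$-submodule $\mathcal{N}\subseteq\M$ such that the support of the $R_D$-module $\M/\mathcal{N}$ is a finite set of maximal ideals.
\end{prop}

We assume this hypothesis until the proposition is proved.

\subsection{Reduction modulo cyclotomic polynomials}

\begin{lem}\label{lem:cyclotomic}
For each cyclotomic polynomial $\Phi$, the quotient $\M/\Phi\M$ is finitely generated over $\Sk(P)[1/D]$.
\end{lem}

\begin{proof}
We have $\M/\Phi\M=\Sk_\zeta(M)[1/D]$, where $\zeta$ is a root of $\Phi$. Let $\mathcal{Z}$ be the central subalgebra of $\Sk_\zeta(\Sigma)[1/D]$ generated by the $T_N(\delta)^2$, for simple closed curves $\delta\subset P$.

The ring $\Sk_{-1}(P)$ is generated by simple closed curves, so it is integral over the subring generated by their squares. Hence $\gamma_i^2$ satisfies a monic equation in $\Sk_{-1}(M)[1/D]$ whose coefficients are polynomials in such squares. By Lemma \ref{lem:transfer}, $\M/\Phi\M$ is annihilated by a monic polynomial in $\gamma_i$ with coefficients in $\mathcal{Z}$. By Lemma \ref{lem:AF} (b), $\M/\Phi\M$ is therefore spanned over $\mathcal{Z}$ by the elements $\gamma_1^{k_1}\cdots\gamma_m^{k_m}e$ with bounded exponents, where $e$ runs through a finite set of generators over $\Sk(\Sigma)$.
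\end{proof}

\subsection{Leading coefficients}

Let $e_1,\ldots,e_r$ generate $\Sk(M)$ over $\Sk(\Sigma)$. Well-order $\mathcal{B}=\Lambda\times\{1,\ldots,r\}$ by comparing the integer vectors $(|\ba|,\ba,s)$ lexicographically. For $b=(\ba,s)$, put $e_b=\ba e_s$ and $|b|=|\ba|$.

Let $\M_{<b}$, $\M_{\le b}$ and $\M_n$ be the $R_D$-spans of the $e_{b'}$ with $b'<b$, $b'\le b$ and $|b'|\le n$, respectively. Define the ideal
$$I_b=\{\lambda\in R_D\colon \lambda e_b\in\M_{<b}\}, \qquad \text{so that} \qquad \M_{\le b}/\M_{<b}\cong R_D/I_b.$$

\begin{lem}\label{lem:finite}
{\rm(a)} Only finitely many distinct ideals occur among the $I_b$.

{\rm(b)} Each $\M_n$ is a finitely generated $\Sk(P)[1/D]$-module.
\end{lem}

\begin{proof}
Suppose $\ba,\bb$ lie in the same $\Lambda_j$, so that $|\ba+\bb|=|\ba|+|\bb|$. The lexicographic order refines the coordinatewise order and is invariant under translation. So Lemma \ref{lem:AF} (a) and (\ref{eq:subadditive}) give
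\begin{align}
\bb\cdot\M_{<(\ba,s)}\subseteq\M_{<(\ba+\bb,s)}, \qquad
\bb\cdot e_{(\ba,s)}\in q^{\frac k2}e_{(\ba+\bb,s)}+\M_{<(\ba+\bb,s)} \label{eq:shift}
\end{align}
for some $k\in\Z$.

(a) By (\ref{eq:shift}), $I_{(\ba,s)}\subseteq I_{(\ba+\bb,s)}$. Thus, for fixed $j$ and $s$, the sum $\bigoplus_{\ba\in\Lambda_j}I_{(\ba,s)}x^{\ba}$ is an ideal of the Noetherian monoid ring $R_D[\Lambda_j]$. It is generated by finitely many elements $\lambda_kx^{\ba_k}$, and each $I_{(\ba,s)}$ with $\ba\in\Lambda_j$ is generated by some of the $\lambda_k$.

(b) The multicurves with $|\bb|=0$ are those which can be isotoped into $P$. So $\M_n$ is a submodule, by (\ref{eq:subadditive}). Fix a finite generating set of each $\Lambda_j$. An element $\mathbf{d}\in\Lambda_j$ with $|\mathbf{d}|\le n$ can be written as $\ba+\bb$, where $\ba$ is a sum of at most $n$ generators of $\Lambda_j$, and $\bb\in\Lambda_j$ has $|\bb|=0$. There are finitely many such $\ba$. By (\ref{eq:shift}) and induction along the well-order, the corresponding $e_{(\ba,s)}$ generate $\M_n$.
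\end{proof}

\begin{lem}\label{lem:key}
There exists $n$ such that $R_D/I_b$ is a finite ring whenever $|b|>n$.
\end{lem}

\begin{proof}
Assume the contrary. By Lemma \ref{lem:finite} (a), there is an ideal $I$ with $R_D/I$ infinite, such that $I_b=I$ for arbitrarily large $|b|$. Being an infinite, finitely generated $\Z$-algebra, $R_D/I$ has infinitely many maximal ideals.

{\bf Step 1}. We find a cyclotomic polynomial $\Phi$ which is not a unit in $R_D/I$, and acts injectively on every $R_D/I_b$.

Let $\mathcal{P}$ be the set of all associated primes of all the modules $R_D/I_b$. It is finite by Lemma \ref{lem:finite} (a). Say that a maximal ideal of $R_D$ has {\it type} $(p,k)$ if its residue field has characteristic $p$, and $q^{\frac12}$ has order $k$ there. There are finitely many maximal ideals of each type. One of type $(p,k)$ contains $\Phi_l$ if and only if $l=kp^j$ for some $j\ge0$.

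Choose a maximal ideal $\mathfrak{m}\supseteq I$ whose type $(p,k)$ differs from those of the maximal ideals in $\mathcal{P}$. Then $\Phi_{kp^j}\in\mathfrak{m}$ for all $j$. On the other hand, each member of $\mathcal{P}$ contains $\Phi_{kp^j}$ for only finitely many $j$.
\begin{enumerate}
  \item A non-maximal prime of $R_D$ is zero or principal, so it contains at most one cyclotomic polynomial.
  \item If a maximal ideal of type $(p',k')\ne(p,k)$ contains $\Phi_{kp^j}$, then $kp^j=k'p'^{j'}$ for some $j'$. Since $p\nmid k$ and $p'\nmid k'$, this forces $p\ne p'$, and so $p^j\mid k'$.
\end{enumerate}
Take $\Phi=\Phi_{kp^j}$ with $j$ large.

{\bf Step 2}. By Lemma \ref{lem:cyclotomic}, $\M=\M_n+\Phi\M$ for some $n$. Choose $b$ with $I_b=I$ and $|b|>n$, and write
$$e_b=x+\Phi y, \qquad x\in\M_n\subseteq\M_{<b}, \quad y\in\M.$$
We claim that $y\in\M_{\le b}$. Otherwise, let $b'>b$ be the least index with $y\in\M_{\le b'}$. The class of $y$ in $\M_{\le b'}/\M_{<b'}\cong R_D/I_{b'}$ is nonzero, and it is annihilated by $\Phi$, contrary to Step 1.

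Now reduce the equation in $\M_{\le b}/\M_{<b}\cong R_D/I$. It says that $\Phi$ is a unit in $R_D/I$, again contrary to Step 1.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{prop:core}]
Take $\mathcal{N}=\M_n$, with $n$ given by Lemma \ref{lem:key}. There are finitely many ideals $I_b$ with $|b|>n$, each of finite index. So only finitely many primes contain one of them, and these primes are maximal. After localizing at any other prime, $e_b\in\M_{<b}$ whenever $|b|>n$. Then $\M/\mathcal{N}$ vanishes there, by induction along the well-order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Clearly (b) implies (c), and (c) implies (a) by (\ref{eq:classical}).

Assume (a). By (\ref{eq:classical}), each $\gamma_i$ satisfies a monic equation over $\Sk_{-1}(P)\otimes\C$ modulo nilpotents. A power of this equation holds in $\Sk_{-1}(M)\otimes\C$. Applying a $\Q$-linear retraction $\C\to\Q$, we get a monic equation over $\Sk_{-1}(P)\otimes\Q$. These $m$ equations hold in $\Sk_{-1}(M)[1/D]$ for some $D$, so Proposition \ref{prop:core} applies. Inverting also the residue characteristics of the finitely many exceptional maximal ideals gives (b).
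\end{proof}

\section{Handlebodies}

Let $H$ be a handlebody of genus $g\ge2$, let $\bc\subset\partial H$ be a multicurve, and let $P\subset\partial H$ be its exterior. Section \ref{sec:lifting} applies with $\Sigma=\partial H$, since $H$ embeds in $S^3$ and $\Sk(H)$ is generated over $\Sk(\partial H)$ by the empty link.

Call $\bc$ {\it rigid} if $\pi_1(H)$ is elliptic in every action on a tree in which the fundamental groups of the components of $P$ are elliptic. Call $\bc$ {\it algebraically rigid} if this holds for the actions given by representations $\pi_1(H)\to{\rm SL}(2,K)$ as in (T2). When $\bc$ is a pants decomposition, (T1) shows that the components of $P$ have elliptic fundamental groups if and only if the curves of $\bc$ are elliptic.

\begin{lem}\label{lem:integral}
If $\bc$ is algebraically rigid, then $\Sk_{-1}(H)$ is integral over the image of $\Sk_{-1}(P)$.
\end{lem}

\begin{proof}
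The ring $\Sk_{-1}(H)$ is free over $\Z$, and $\Sk_{-1}(H)\otimes\C$ is reduced \cite{PS00}. So by (\ref{eq:classical}), $\Sk_{-1}(H)$ is a subring of the function field $K$ of ${\rm SL}(2)^g$ over $\Q$. It is generated by the traces of the tautological representation $\pi_1(H)\to{\rm SL}(2,K)$.

Let $C$ be the image of $\Sk_{-1}(P)$; it is a finitely generated ring. Suppose some trace $x$ is not integral over $C$. Then $1/x$ lies in a maximal ideal of $C[1/x]$. The corresponding local ring is dominated by a discrete valuation ring of $K$ \cite[Tag 00PH]{Stacks}. The valuation is nonnegative on $C$ and negative on $x$. By (T1) and (T2), this contradicts algebraic rigidity.
\end{proof}

\begin{thm}\label{thm:pants}
Let $\bc=c_1\cup\cdots\cup c_d$ be a pants decomposition of $\partial H$, with $d=3g-3$. Then $\Sk(H)$ is finitely generated over $R[c_1,\ldots,c_d]$ if and only if $\bc$ is algebraically rigid.
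\end{thm}

\begin{proof}
If $\Sk(H)$ is finitely generated, then every trace is integral over $\Z[c_1,\ldots,c_d]$, so $\bc$ is algebraically rigid.

Conversely, suppose $\bc$ is algebraically rigid. Let $\M=\Sk(H)$, and let $B$ be the polynomial ring $R[c_1,\ldots,c_d]$, through which $\Sk(P)$ acts. By Lemma \ref{lem:integral}, Proposition \ref{prop:core} applies with $D=1$. Let $\mathcal{N}$ be the resulting finitely generated $B$-submodule. It remains to deal with the exceptional maximal ideals.

First, $\M$ is torsion-free over $B$. Put $\theta=q^{\frac12}+1$. The domain $\M/\theta\M=\Sk_{-1}(H)$ has transcendence degree $d$, and is integral over the image of $B/\theta B=\Z[c_1,\ldots,c_d]$. Hence $B/\theta B$ embeds in it. Suppose $\lambda x=0$, with $0\ne\lambda\in B$ and $0\ne x\in\M$. Since $B$ and $\M$ are free over $R$, we may cancel powers of $\theta$ until neither $\lambda$ nor $x$ is divisible by $\theta$. Reduction modulo $\theta$ then gives a contradiction.

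Next, let $\mathfrak{p}$ be a height one prime of $B$. Then $\mathfrak{p}\cap R$ has height at most one, so it is not maximal. Hence $\M_{\mathfrak{p}}=\mathcal{N}_{\mathfrak{p}}$. Choose a free $B$-module $\mathcal{F}$ of finite rank with $\mathcal{N}\subseteq\mathcal{F}\subseteq\mathcal{N}\otimes_B{\rm Frac}(B)$. As $B$ is factorial,
$$\M\subseteq{\bigcap}_{\mathfrak{p}}\mathcal{F}_{\mathfrak{p}}=\mathcal{F}.$$
Thus $\M$ is finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H$ be the exterior of $\Gamma$, and let $\bc$ consist of the meridians of the edges. An essential surface in $H$ disjoint from $P$ is meridional, so $\bc$ is rigid by (T3). By Lemma \ref{lem:integral} and Proposition \ref{prop:core}, $\Sk(H)\otimes\Q$ is finitely generated over $\Sk(P)\otimes\Q$. If $\Gamma$ is trivalent, then $\Sk(H)$ is finitely generated over $\Sk(P)$, by Theorem \ref{thm:pants}.

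The map $\Sk(H)\to\Sk(E_L)$ is surjective by general position. Each component of $P$ lies on the boundary of a ball around a vertex, and this ball meets $L$ in at most one unknotted arc. So in $E_L\setminus{\rm int}(H)$, each simple closed curve of $P$ either bounds a disk or is parallel to a meridian of $L$. It therefore acts on $\Sk(E_L)$ as $-q-q^{-1}$ or as some $t_i$. The assertions follow; the case $L=\emptyset$ gives the one on $\Sk(M)$.
\end{proof}

\begin{rmk}\label{rmk:rigid}
\rm The proof only uses that the meridians of $\Gamma$ form an algebraically rigid multicurve.
\end{rmk}

\section{Finding rigid pants decompositions}

\subsection{Twisting}

Call a pants decomposition of $\partial H$ {\it diskless} if none of its curves is null-homotopic in $H$.

\begin{lem}\label{lem:twist}
Let $\bc$ be a diskless pants decomposition. Let $\bc'$ result from an elementary move which replaces the curve $\gamma$ by $\beta$. For all but finitely many $n$,
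\begin{enumerate}
  \item[\rm(a)] $\tau_\gamma^n(\bc')$ is diskless;
  \item[\rm(b)] in any action of $\pi_1(H)$ on a tree, if the curves of $\tau_\gamma^n(\bc')$ are elliptic, then so are those of $\bc$.
\end{enumerate}
\end{lem}

\begin{proof}
Push $\gamma$ into the interior of $H$ and remove a tubular neighborhood. The resulting manifold $X$ has a boundary torus $T$, joined to $\gamma$ by an annulus $A$. It is irreducible, since $\gamma$ is not null-homotopic. There are pairwise distinct slopes $s_n$ on $T$ whose fillings satisfy $(X(s_n),\bc')\cong(H,\tau_\gamma^n(\bc'))$, the core being homotopic to $\gamma$. Let $P'\subset\partial H$ be the exterior of $\bc'$.

We first show that $P'$ is incompressible in $X$. Otherwise there is a disk in $X$ whose boundary is essential in $\partial H$ and disjoint from $\bc\setminus\gamma$. Choose one meeting $A$ minimally. Surgery along an innermost circle or an outermost arc in $A$ would produce such a disk meeting $A$ less. So the disk misses $A$, and its boundary is parallel to a curve of $\bc$. This is impossible, as $\bc$ is diskless.

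Next, if (a) or (b) fails for $n$, then $X$ contains a connected essential surface $F_n$ which misses $P'$ and has nonempty boundary of slope $s_n$ on $T$.
\begin{enumerate}
  \item If (a) fails, then $\beta$ bounds a disk in $X(s_n)$, but not in $X$. Take such a disk meeting the filling solid torus in the fewest meridian disks, and let $F_n$ be its intersection with $X$.
  \item If (b) fails, pull the action back to $\pi_1(X)$. Then $s_n$ acts trivially, while $\pi_1(T)$ is not elliptic. Apply (T3), with $Q$ the union of $P'$ and an annulus of slope $s_n$ on $T$. The resulting surface meets $T$; let $F_n$ be a component meeting $T$.
\end{enumerate}

Let $W$ be the double of $X$ along $P'$. It is irreducible, and $\partial W$ consists of tori. In $W$, the surface $F_n$ is incompressible and is not a boundary-parallel annulus, so it is also $\partial$-incompressible.

Hatcher \cite{Ha82} shows that the incompressible, $\partial$-incompressible surfaces in $W$ fall into finitely many families with the following property. Within one family, the boundaries can be oriented, coherently on each torus, so that any two have algebraic intersection number zero in $\partial W$. Away from $T$, the boundary curves of all the $F_n$ are parallel to curves of $\bc'$, and contribute nothing to this number. So two of the $F_n$ in the same family have the same slope on $T$. Hence $F_n$ exists for only finitely many $n$.
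\end{proof}

\subsection{A rigid decomposition in each genus}

Regard $H$ as the exterior of a trivial $g$-string tangle in a ball. Let $S\subset\partial H$ be the $2g$-holed boundary sphere.

\begin{lem}\label{lem:exist}
For each $g\ge2$, there is a rigid diskless pants decomposition of $\partial H$ containing the meridians of the $g$ strings.
\end{lem}

\begin{proof}
Put $k=2g$ and $G=\pi_1(H)$. Call $(y_1,\ldots,y_k)\in G^k$ {\it geometric} if it is the image of a standard system of loops around the holes of $S$, with product $1$. Its partial products $z_j=y_1\cdots y_j$, $0<j<k$, generate $G$. For $g\ge2$, the curves representing the $y_i$ and the $z_j$ form a pants decomposition of $\partial H$.

We show by induction on $g\ge1$ that there is a geometric sequence with all $z_j\ne1$, such that $G$ is elliptic whenever all $y_i$ and $z_j$ are. For $g=1$, take $(y,y^{-1})$, with $y$ a generator.

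Suppose $(y_1,\ldots,y_k)$ is such a sequence. Add a small trivial string with meridian $a$, so that the group becomes $G*\langle a\rangle$. The sequence $(a^{-1},a,y_1,\ldots,y_k)$ is geometric, and so is
$$Y_1=(a^{-1},\ ay_1a^{-1},\ a,\ y_2,\ldots,y_k).$$
Put $a_1=a$. For $1\le j\le k-1$ we construct geometric sequences
$$Y_j=(w_0,\ldots,w_j,\ a_j,\ y_{j+1},\ldots,y_k), \qquad w_0\cdots w_ja_j=z_j,$$
where the $w_i$ depend on $j$. To pass from $Y_j$ to $Y_{j+1}$, first conjugate the first $j+2$ entries by $z_j^{n_j}$, and put
$$a_{j+1}=z_j^{n_j}a_jz_j^{-n_j}.$$
Then replace the pair $(a_{j+1},y_{j+1})$ by $(a_{j+1}y_{j+1}a_{j+1}^{-1},a_{j+1})$.

Up to conjugacy, the entries of $Y_j$ are $a^{\pm1}$ and the $y_i$, and its proper partial products are
$$a^{-1}, \quad z_1a_1^{-1},\ \ldots,\ z_ja_j^{-1}, \quad z_j,\ \ldots,\ z_{k-1}.$$
None of these is trivial. The pants decomposition of $Y_{j+1}$ results from that of $Y_j$ by an elementary move which removes the curve around the first $j+2$ holes, followed by $\pm n_j$ Dehn twists along that curve. Choose $n_1,\ldots,n_{k-2}$ in turn so that Lemma \ref{lem:twist} applies at each step.

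We claim that $Y_{k-1}$ has the required property. Consider an action in which its curves are elliptic. By Lemma \ref{lem:twist} (b), so are the curves of every $Y_j$. In particular, all $y_i$ and $z_j$ are elliptic, so $G$ fixes a vertex $o$. Let $p$ be the vertex of $\Fix(a)$ nearest to $o$.

Suppose $p$ is the vertex of $\Fix(a_j)$ nearest to $o$, as it is for $j=1$. Since $z_j$, $a_j$ and $z_ja_j^{-1}$ are elliptic, (T1) shows that $z_j$ fixes a vertex of $\Fix(a_j)$. The segment from $o$ to that vertex passes through $p$, so $z_j$ fixes $p$. If $j<k-1$, it follows that $p$ is also the vertex of $\Fix(a_{j+1})=z_j^{n_j}\Fix(a_j)$ nearest to $o$. By induction, $z_1,\ldots,z_{k-1}$ all fix $p$. Thus $G*\langle a\rangle$ fixes $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Choose a trivalent spine $\Gamma\supseteq L$, with regular neighborhood $V$ and exterior $H$. Any two pants decompositions of a surface are related by elementary moves \cite{HLS00}. Take a sequence of moves
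$$\bc_0\to\bc_1\to\cdots\to\bc_k,$$
where $\bc_0$ is given by Lemma \ref{lem:exist}, and $\bc_k$ consists of the meridians of $\Gamma$. Let $\gamma_j$ be the curve of $\bc_{j-1}$ removed by the $j$-th move. Put
$$\phi_0={\rm id}, \qquad \phi_j=\phi_{j-1}\tau_{\gamma_j}^{n_j}=\tau_{\phi_{j-1}(\gamma_j)}^{n_j}\phi_{j-1}.$$
If $\phi_{j-1}(\bc_{j-1})$ is rigid and diskless, then by Lemma \ref{lem:twist}, so is $\phi_j(\bc_j)$ for all but finitely many $n_j$. Hence $\phi_k(\bc_k)$ is rigid for generic $n_1,\ldots,n_k$.

Let $J_1,\ldots,J_k$ be copies of $\gamma_1,\ldots,\gamma_k$ on successive levels of a collar of $\partial H$, with the surface framings. With a suitable sign convention for Dehn twists, the surgeries amount to regluing $V$ to $H$ by $\phi_k$. So $M'$ has a trivalent spine containing $L'$, whose meridians form $\phi_k(\bc_k)$. The assertions on skein modules follow from Remark \ref{rmk:rigid}.

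The meridians are trivial in $\pi_1(M')$, so $\pi_1(M')$ is elliptic in every action on a tree. Hence $M'$ is non-Haken and, by the Poincar\'e conjecture, irreducible.

Finally, let $M=S^3$; we may assume $L\ne\emptyset$. Put $L$ in bridge position with at least two bridges, and form $\Gamma$ by joining the upper bridges into a tree by unknotted arcs. Then $H$ is the exterior of the lower trivial tangle, and $\bc_0,\bc_k$ both contain the meridians of its strings. So all moves can be made within $S$. Each $\gamma_j$ then bounds a disk in $V$, so $\phi_k$ extends over $V$, and $M'=S^3$.
\end{proof}

\section{Montesinos links}

The following lemma is proved in Appendix A.

\begin{lem}\label{lem:Farey}
Consider an action as in {\rm(T2)} of the fundamental group of a $4$-holed sphere, in which the boundary curves are elliptic. There is a linear form $\omega$ on $\Z^2$ such that the curve of slope $a/b$ has translation length $|\omega(a,b)|$, for all coprime $a,b$. The function $|\omega|$ is determined by its values at the slopes $\infty,0,1$.
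\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:Montesinos}]
(a) Collapsing the three tangle boxes to points turns $L$ into a planar graph, namely a triangle with doubled edges. Its exterior $H$ is a handlebody of genus $4$. For $i\in\Z/3$, let $u_i,d_i$ be the meridians of the upper and lower edges between the $(i-1)$-th and the $i$-th box. Then
$$\pi_1(H)=\langle u_i,d_i,z\mid u_id_i=z,\ i\in\Z/3\rangle.$$
The six meridians cut $\partial H$ into three $4$-holed spheres $\Sigma_i$, and $\pi_1(\Sigma_i)$ is generated by $u_i,d_i,u_{i+1},d_{i+1}$. The curves of slopes $\infty,0,1$ on $\Sigma_i$ are
$$z, \qquad u_i^{-1}u_{i+1}, \qquad u_i^{-1}d_{i+1}.$$
This fixes a sign convention for slopes, which does not affect the hypothesis.

Let $c_i\subset\Sigma_i$ be the curve of slope $r_i$. It bounds the disk separating the two strings of the $i$-th tangle. Adding to $L$ an arc dual to each of these three disks gives a trivalent spine of $S^3$ with exterior $H$, whose meridians are the $u_i,d_i,c_i$. By Remark \ref{rmk:rigid}, it suffices to show that they form an algebraically rigid multicurve.

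Consider an action as in (T2) in which these nine curves are elliptic. Let $\omega_i$ be the linear form given by Lemma \ref{lem:Farey} for $\Sigma_i$.
\begin{enumerate}
  \item Suppose $z$ is elliptic. Then $\omega_i$ vanishes at the two slopes $\infty$ and $r_i$, so $\omega_i=0$. All traces on $\pi_1(\Sigma_i)$ are integer polynomials in those of simple closed curves, so $\pi_1(\Sigma_i)$ is elliptic. Hence the three subtrees $\Fix(u_i)\cap\Fix(d_i)$ meet pairwise. By (T1), $\pi_1(H)$ is elliptic.
  \item Suppose $z$ has translation length $2\ell>0$. Identify its axis with $\mathbb{R}$, so that $z$ acts by $s\mapsto s+2\ell$. By (T1), $\Fix(u_i)$ and $\Fix(d_i)$ meet the axis in single points, of the form $s_i$ and $s_i-\ell$. Put $\sigma_i=s_{i+1}-s_i$. By (T1) again, the slopes $\infty,0,1$ on $\Sigma_i$ have translation lengths $2\ell$, $2|\sigma_i|$, $2|\sigma_i-\ell|$. Hence
        $$|\omega_i(a,b)|=2|b\sigma_i-a\ell|.$$
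        Since $c_i$ is elliptic, $\sigma_i=r_i\ell$. But $\sigma_1+\sigma_2+\sigma_3=0$, contradicting $r_1+r_2+r_3\ne0$.
\end{enumerate}

(b) Let $M$ be the filling of $E_L$ along the slope $s$. By \cite{HT85,Oe84}, $E_L$ contains no closed essential surface. For such a knot, \cite[Theorem 2.0.3]{CGLS87} says that the filling along a boundary slope is Haken or reducible. So $s$ is not a boundary slope, and no nonempty essential surface in $E_L$ is disjoint from $s$.

By (T3), $\pi_1(E_L)$ is elliptic in every action in which $s$ is elliptic. Apply the valuation argument of Lemma \ref{lem:integral} to the function field of each irreducible component of ${\rm Hom}(\pi_1(E_L),{\rm SL}(2,\C))$. It shows that the finitely generated algebra $\C[\mathcal{X}(E_L)]$ is integral, hence finite, over $\C[{\rm tr}\,s]$.

By (a), $\Sk(E_L)$ is finitely generated over $\Sk(\partial E_L)$. So Theorem \ref{thm:criterion} applies, with $P$ an annulus of slope $s$. It shows that $\Sk(E_L)\otimes\Q$ is finitely generated over $\Q[q^{\pm\frac12}][s]$. Finally, $\Sk(M)$ is a quotient of $\Sk(E_L)$ on which $s$ acts as $-q-q^{-1}$.
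\end{proof}

\section*{Appendix A: Proof of Lemma \ref{lem:Farey}}

Let $x,y$ be the traces of two slopes adjacent in the Farey graph, and let $z,z'$ be those of their two common neighbors. By the Fricke relations \cite{Go09},
$$z+z'=-xy+\kappa_0, \qquad zz'=x^2+y^2+\kappa_1x+\kappa_2y+\kappa_3,$$
where the $\kappa_i$ are integer polynomials in the boundary traces. In particular, $v(\kappa_i)\ge0$. Put $\lambda(x)=\max\{0,-v(x)\}$. We claim that
\begin{align}
\{\lambda(z),\lambda(z')\}=\{\lambda(x)+\lambda(y),\ |\lambda(x)-\lambda(y)|\}. \label{eq:Farey}
\end{align}
We may assume $\lambda(x)\ge\lambda(y)$.
\begin{enumerate}
  \item Suppose $\lambda(y)>0$. Then $-v(z+z')=\lambda(x)+\lambda(y)$, and $-v(zz')\le2\lambda(x)$, with equality if $\lambda(x)>\lambda(y)$. So one of $z,z'$ has $\lambda=\lambda(x)+\lambda(y)$, and the other has $\lambda=\lambda(x)-\lambda(y)$.
  \item Suppose $\lambda(x)>\lambda(y)=0$. Then $-v(z+z')\le\lambda(x)$ and $-v(zz')=2\lambda(x)$. So $\lambda(z)=\lambda(z')=\lambda(x)$.
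  \item Suppose $\lambda(x)=0$. Then $z,z'$ are integral over the valuation ring, so $\lambda(z)=\lambda(z')=0$.
\end{enumerate}

By (\ref{eq:Farey}) and (T2), there is a linear form $\omega$ such that $|\omega|$ gives the translation lengths of the slopes $\infty,0,1$. The function $|\omega|$ also obeys the rule (\ref{eq:Farey}). A function obeying this rule is determined by its values on one Farey triangle, since these determine its values on each adjacent triangle. This proves the lemma.

\end{document}
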